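# Sharp asymptotics for polynomial approximation of the sign function and of piecewise analytic functions on real sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eremenko and Yuditskii found the leading term of the error of best uniform polynomial approximation of the sign function on two intervals. We obtain the asymptotics on any number of intervals, with an explicit second term for all degrees and an expansion to every order outside an explicit exceptional set of degrees. We find the exact leading term for real piecewise analytic functions, on a class of sets that includes homogeneous Cantor sets. Finally, on every regular compact subset of the line we reduce the sign problem to the approximation of one simple pole.

## 1. Introduction

Throughout, $K\subset\mathbb R$ is compact and regular for the Dirichlet problem, $\Omega=\overline{\mathbb C}\setminus K$, and
$$E_n(f)=\min_{\deg p\le n}\|f-p\|_K .$$
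Let $G(z,w)$ be the Green function of $\Omega$ and $\rho$ the equilibrium measure, so that
$$G(z):=G(z,\infty)=\int\log|z-x|\,d\rho(x)-\log\operatorname{cap}K .$$
The *gaps* are the components of $\overline{\mathbb R}\setminus K$. On each bounded gap, $G$ is strictly concave and has one critical point. Derivatives of harmonic functions are taken along $\mathbb R$. For a critical point $c$ put
$$s(x)=\operatorname{sgn}(x-c),\qquad \eta=G(c),\qquad \lambda=-G''(c),\qquad \kappa=\sqrt{2/(\pi\lambda)},$$
$$\Gamma(x,w)=G(x,w)+\log|x-w|,\qquad \Gamma(x)=\Gamma(x,c),\qquad C_*=2\kappa e^{-\Gamma(c)} .$$

### 1.1. Previous results

Fuchs [F] obtained two-sided estimates, without sharp constants, for piecewise analytic functions on finitely many intervals. For the sign function the order is $n^{-1/2}e^{-n\eta}$. Eremenko and Yuditskii found the constant for two symmetric intervals [EY1] (see also [NPVY]), and then for two arbitrary intervals [EY2]:
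$$E_n(s)=(C_*+o(1))\,n^{-1/2}e^{-n\eta+G(D_n,c)}. \tag{1.1}$$
Here $D_n$ is a point of the outer gap determined by a congruence for harmonic measures. This is the Green-function form of their theorem, from [EY2, §7]. (The theta quotient printed for $e^{G(D_n,c)}$ in the arXiv version is at most $1$ and should be inverted.)

To my knowledge, (1.1) is still the sharpest asymptotic result on this problem. Malykhin and Ryutin [MR] give explicit estimates for several intervals. Sharp asymptotics on general sets are known for Chebyshev polynomials [W1, CSYZ] and Chebyshev rational functions [ELY]. These are extremal problems with one linear constraint. They cover the approximation of $1/(x-t)$, but not that of $s$.

### 1.2. Any number of intervals, and higher-order terms

Let $K$ consist of $g+1\ge2$ disjoint intervals. Going round $\overline{\mathbb R}$ from $c$ in the positive direction, label the intervals and the remaining gaps $K_0,I_1,K_1,\dots,I_g,K_g$. Let $\omega_j(z)$ be the harmonic measure of $K_j\cup\dots\cup K_g$, and let $\omega=(\omega_1,\dots,\omega_g)$.

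By Lemma 3 below, each $\theta\in\mathbb R^g/\mathbb Z^g$ determines points $d_j\in\overline{I_j}$ with
$$\sum_j\omega(d_j)\equiv\theta \pmod{\mathbb Z^g}.$$
They are unique once the two ends of each gap are identified. With $G(\cdot,d)=0$ for $d\in K$, put
$$V_\theta=\sum_jG(\cdot,d_j),\qquad \theta_n=n\omega(\infty)+\omega(c).$$
Let $\Sigma$ be the closed null set of those $\theta$ for which some $d_j$ is an endpoint.

**Theorem A.** *The recursion (3.1) defines Lipschitz functions $a_l$ (scalar) and $b_l$ ($\mathbb R^g$-valued) on $\mathbb R^g/\mathbb Z^g$ with the following property. Fix $N\ge0$. For large $n$ let $\theta$ be the unique solution of*
$$\theta=\theta_n+\sum_{l=1}^Nn^{-l}b_l(\theta). \tag{1.2}$$
*Then*
$$E_n(s)=C_*n^{-1/2}\exp\Big(-n\eta+V_\theta(c)+\sum_{l=1}^Nn^{-l}a_l(\theta)+\varepsilon_n\Big),$$
*where $\varepsilon_n=O(n^{-N-1}+n^{-2}\log n)$. For those $n$ with $\operatorname{dist}(\theta_n,\Sigma)\ge n^{-1}\log^2n$, one has $\varepsilon_n=O(n^{-N-1})$.*

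*With $Y=\Gamma-V_\theta$, $\ \xi=Y'/\lambda-G'''/(2\lambda^2)$, and all derivatives taken at $c$,*
$$b_1=\xi\omega'-\frac{\omega''}{\lambda},\qquad 
a_1=\frac{2\Gamma''+Y''+(Y')^2}{2\lambda}-\xi(Y'+\Gamma')-\frac{G^{(4)}}{8\lambda^2}-\frac{5(G''')^2}{24\lambda^3}. \tag{1.3}$$

The case $N=0$ gives, with no exceptional degrees,
$$E_n(s)=C_*n^{-1/2}e^{-n\eta+V_{\theta_n}(c)}\,(1+O(1/n)).$$
For $g=1$ this is (1.1) with a rate of convergence. The case $N=1$ gives the second term, again with no exceptional degrees.

For example, take $K=[-A,-1]\cup[1,A]$ and $n=2m+1$. Then $\theta=0$, $\xi=0$, $\lambda=1/A$, $\Gamma''=-(1+A^{-2})/2$ and $G^{(4)}=-3(1+A^{-2})/A$. Hence
$$E_n(s)=\frac{\sqrt2\,(A-1)}{\sqrt{\pi An}}\Big(\frac{A-1}{A+1}\Big)^m\Big(1-\frac{3(A+A^{-1})}{8n}+O\Big(\frac{\log n}{n^2}\Big)\Big).$$

If $1,\omega_1(\infty),\dots,\omega_g(\infty)$ are rationally independent, the degrees excluded from the all-orders statement have density zero, by Weyl's theorem. For the excluded degrees I claim only two terms.

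### 1.3. Piecewise analytic functions and infinitely many gaps

The set $K$ is *Parreau–Widom* (PW) if the sum of $G$ over its critical points is finite. A PW set satisfies the *Direct Cauchy Theorem* (DCT) if
$$\Psi(z)=\frac1{2\pi i}\oint_{\partial\Omega}\frac{\Psi(x)}{x-z}\,dx$$
for every $\Psi$ of Smirnov class in $\Omega$ with $\Psi(\infty)=0$ and $\oint|\Psi\,dx|<\infty$ [VY]. The integral runs over both sides of $K$, and "Smirnov class" refers to the lift to the universal covering disc. Finite unions of intervals, and more generally sets homogeneous in Carleson's sense, are PW and satisfy DCT [SY].

Let $c_1<\dots<c_m$ be critical points of $G$. They cut $K$ into $m+1$ pieces. Let $f$ equal $f_0,\dots,f_m$ on these pieces, from left to right. Put $\eta=\min_jG(c_j)$, and call $j$ *dominant* if $G(c_j)=\eta$. We assume:

- the $f_j$ are holomorphic near $\{G\le\eta\}$ and real on the real axis;
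- for some dominant $j$, the jump $J_j=f_j-f_{j-1}$ is not identically zero near $c_j$.

This covers every real piecewise entire function that is not the restriction of one entire function.

Let $k$ be the minimum of $\lceil\frac12\operatorname{ord}_{c_j}J_j\rceil$ over dominant $j$. For such $j$ put $\zeta=z-c_j$ and $\lambda_j=-G''(c_j)$. Write $J_j=A_j\zeta^{2k-1}+A_j'\zeta^{2k}+\cdots$, with $A_j=0$ if $k=0$. Define
$$r_j=\frac{(2k-1)!!}{(-\lambda_j)^k\sqrt{2\pi\lambda_j}}\left[\frac{A_j}{\zeta^2}+\Big(A_j'+\frac{(2k+1)A_jG'''(c_j)}{6\lambda_j}\Big)\frac1\zeta\right],$$
where $(-1)!!=1$. At least one $r_j$ is nonzero.

Let $\alpha=(\alpha_I)\in\prod_I\mathbb R/2\mathbb Z$, where $I$ runs over the bounded gaps, and set $\alpha_I=0$ for the gap through $\infty$. Let $\mathcal F(\alpha)$ consist of the functions $F$, holomorphic in the upper half-plane $\mathbb C_+$, that continue meromorphically across every gap $I$ with $e^{i\pi\alpha_I}F$ real on $I$. By reflection, such an $F$ is a multivalued function on $\Omega$ with single-valued modulus.

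Call $F\in\mathcal F(\alpha)$ *admissible* if it has no poles other than the dominant $c_j$, and $e^{i\pi\alpha_I}F-r_j$ is holomorphic at each dominant $c_j\in I$. Put
$$\|F\|=\limsup_{z\to K}|F(z)|,\qquad \Lambda(\alpha)=\inf\{\|F\|:F\in\mathcal F(\alpha)\text{ admissible}\}.$$
Let $\beta_I$ be the $\rho$-measure of the part of $K$ to the right of $I$, and let $\mathbb T_K$ be the closure of $\{n\beta:n\ge0\}$ in $\prod_I\mathbb R/2\mathbb Z$.

**Theorem B.** *Let $K$ be PW and satisfy DCT. Then $\Lambda$ is finite, positive and continuous on $\mathbb T_K$, and*
$$E_n(f)=\big(2\Lambda(n\beta)+o(1)\big)\,n^{-k-1/2}e^{-n\eta}.$$

This identifies the exact almost periodic factor in Fuchs's problem, also when several critical points compete or the jumps vanish at them. For $f=s$, multiplication by the Blaschke factor of $c$ turns the definition of $\Lambda$ into Widom's extremal problem at $c$.

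### 1.4. Arbitrary regular sets

**Theorem C.** *Let $K$ be any regular compact subset of $\mathbb R$, and let $I$ be a bounded gap with critical point $c$. Then*
$$E_n(s)=(\kappa+o(1))\,n^{-1/2}\,\min_{t\in I}E_n\Big(\frac1{x-t}\Big).$$
*Moreover, $\liminf\sqrt n\,e^{n\eta}E_n(s)\ge C_*$. If $1$ and the numbers $\beta_{I'}$, for all bounded gaps $I'$, are rationally independent, then $\sqrt n\,e^{n\eta}E_n(s)$ is bounded if and only if $K$ is PW.*

### 1.5. Quoted facts and method

In $\mathbb C_+$ let
$$\Phi(z)=(\operatorname{cap}K)^{-1}\exp\int\log(z-x)\,d\rho(x).$$
Then $|\Phi|=e^G$ and $\Phi^{-n}\in\mathcal F(n\beta)$. Let $T_n$ be the Chebyshev polynomial of $K$, scaled so that $\|T_n\|_K=1$. For a measure $\mu$ on $K$ write $\hat\mu(z)=\int d\mu(x)/(z-x)$. Besides textbook material, we use three facts.

- **(F1)** [CSYZ, §1 and Theorem 4.1] If $K$ is PW, every subsequence of $2T_n\Phi^{-n}$ has a further subsequence converging locally uniformly to a Blaschke product $B\not\equiv0$. One has $|B(x+i0)|=1$ a.e. on $K$.
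- **(F2)** [SY, Theorem D; see also C, §3] If $K$ is PW, the Cauchy transform of a finite positive measure on $K$, and hence of a finite real measure, is of Smirnov class in $\Omega$.
- **(F3)** [W2] $K$ is PW if and only if every character of $\pi_1(\Omega)$ is the character of a nonzero bounded character-automorphic holomorphic function.

The proofs replace the conformal maps of [EY2] by a saddle-point analysis of the dual problem. The role of the critical point goes back to Fuchs. Building nearly equioscillating functions as $u+1/u$ is an idea found in Widom [W1] and in the Carathéodory–Fejér method [GT].

## 2. Duality and the saddle point

Let $\mathcal M_n$ be the set of real measures on $K$ of total variation at most $1$ that annihilate polynomials of degree at most $n$. Then
$$E_n(f)=\max_{\mu\in\mathcal M_n}\Big|\int f\,d\mu\Big|. \tag{2.1}$$
For $\mu\in\mathcal M_n$ we have $\hat\mu=O(z^{-n-2})$ at infinity, and
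$$P\hat\mu=\widehat{P\mu}\qquad(\deg P\le n+1). \tag{2.2}$$

Let $R$ be a real rational function whose poles, with multiplicity, are among $w_1,\dots,w_p\in\Omega$. Then
$$|R(z)|\le\|R\|_K\cosh\sum_lG(z,w_l). \tag{2.3}$$
Indeed, let $G_0$ be the Green function of $[-1,1]$ with pole at infinity. The maximum principle gives $G_0(R/\|R\|_K)\le\sum_l G(\cdot,w_l)$, and $|w|\le\cosh G_0(w)$ for all $w$.

**Lemma 1.** *If $K$ is PW, then $|\Phi^n\hat\mu|$ is bounded on compact subsets of $\Omega$, uniformly in $n$ and $\mu\in\mathcal M_n$.*

*Proof.* Suppose some sequence is unbounded near $z_0\in\Omega$. We may assume that $n\to\infty$ and that $2T_n\Phi^{-n}\to B$ as in (F1). By (2.2),
$$|2T_n\Phi^{-n}|\cdot|\Phi^n\hat\mu|\le2/\operatorname{dist}(z,K).$$
So $\Phi^n\hat\mu$ is bounded on a small circle about $z_0$ that avoids the zeros of $B$. It is then bounded inside the circle, a contradiction. ∎

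Real-analytic functions on $\mathbb R$ near a critical point will be continued holomorphically. Let $\varphi_j$ be this continuation of $G|_{\mathbb R}$ near $c_j$, so that $\operatorname{Re}\varphi_j=G$. By Lemma 1, the functions
$$h_j=e^{n\varphi_j}\hat\mu$$
are uniformly bounded in a fixed disc about $c_j$. A *principal part* will mean a real polynomial in $1/\zeta$ without constant term.

**Lemma 2.** *Let $K$ be PW and let $f$ be as in §1.3. There are principal parts $\Pi_{j,l}$ at $c_j$, of order at most $2l+1$ and independent of $n$ and $\mu$, such that for every $N$, uniformly in $\mu\in\mathcal M_n$,*
$$\int f\,d\mu=-n^{-1/2}e^{-n\eta}\Big(\sum_{j\ \mathrm{dominant}}\ \sum_{l=0}^Nn^{-l}\operatorname{Res}_{c_j}(\Pi_{j,l}h_j)+O(n^{-N-1})\Big). \tag{2.4}$$
*Here $\Pi_{j,l}=0$ for $l<k$, and $\Pi_{j,k}=r_j$. For $f=s$, omitting the index $j$,*
$$\frac{\Pi_0}{\kappa}=\frac1\zeta,\qquad 
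\frac{\Pi_1}{\kappa}=-\frac1{\lambda\zeta^3}-\frac{G'''}{2\lambda^2\zeta^2}-\Big(\frac{G^{(4)}}{8\lambda^2}+\frac{5(G''')^2}{24\lambda^3}\Big)\frac1\zeta. \tag{2.5}$$

*Proof.* Take a noncritical value $\eta'>\eta$ close to $\eta$. Cut $\{G<\eta'\}$ along the lines $\operatorname{Re}z=c_j$. Since $G(x+iy)$ is strictly increasing in $|y|$, only the dominant lines meet this set, each in a short segment $|y|<y_j$. Apply Cauchy's formula to each $f_j$ on the corresponding part, and use Lemma 1 on $\{G=\eta'\}$. This gives
$$\int f\,d\mu=-\frac1{2\pi}\sum_{j\ \mathrm{dominant}}\int_{-y_j}^{y_j}\big(J_jh_je^{-n\varphi_j}\big)(c_j+iy)\,dy+O(e^{-n\eta'}).$$

On each segment, $\operatorname{Re}\varphi_j$ has a unique, nondegenerate minimum at the saddle $y=0$. Laplace's method therefore applies. It is uniform in $\mu$, because all derivatives of $h_j$ are uniformly bounded.

The coefficients are found by expanding $J_jh_j\exp(-n(\varphi_j-\eta+\lambda_j\zeta^2/2))$ in powers of $\zeta=iy$. Odd powers integrate to zero, and
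$$\frac1{2\pi}\int_{\mathbb R}\zeta^{2p}e^{-n\lambda_jy^2/2}\,dy=\frac{(2p-1)!!}{(-n\lambda_j)^p\sqrt{2\pi n\lambda_j}}.$$
The term of order $n^{-l-1/2}$ is thus a real linear combination of $h_j(c_j),\dots,h_j^{(2l)}(c_j)$. This proves (2.4).

The first possible contribution comes from
$$(A_jh_j'+A_j'h_j)\zeta^{2k}-\tfrac n6A_jh_jG'''\zeta^{2k+2},$$
with coefficients evaluated at $c_j$, and it gives $r_j$. For $f=s$ we have $J=2$, and the second contribution comes from twice
$$\tfrac12h''\zeta^2-\tfrac n6G'''h'\zeta^4-\tfrac n{24}G^{(4)}h\zeta^4+\tfrac{n^2}{72}(G''')^2h\zeta^6.$$
This gives (2.5). ∎

## 3. Proof of Theorem A

### 3.1. The inversion problem

**Lemma 3.** *The points $d_j(\theta)$ exist and are unique. The derivatives $V_\theta^{(p)}(c)$, $p\ge0$, are Lipschitz in $\theta$. The set $\Sigma$ is closed and null, and $\operatorname{dist}(d_j,K)\ge\mathrm{const}\cdot\operatorname{dist}(\theta,\Sigma)^2$.*

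*Proof.* Send $c$ to $\infty$ by $x\mapsto1/(c-x)$, so that all the gaps $I_j=(x_j^-,x_j^+)$ become bounded. On them $\omega_p'=Q_p/\sqrt R$, where $R$ is the monic polynomial vanishing at the $2g+2$ endpoints and $\deg Q_p\le g-1$. The $Q_p$ form a basis of the polynomials of degree at most $g-1$, because $1,\omega_1,\dots,\omega_g$ are linearly independent.

Parametrize $d_j(t)=x_j^-+(x_j^+-x_j^-)\sin^2(\pi t/2)$ for $0\le t\le1$. The vector $v_j(t)=\frac d{dt}\omega(d_j(t))$ equals $(Q_p(d_j(t)))_p$ times a continuous nonvanishing factor. By Vandermonde's formula, $\det(v_1(t_1),\dots,v_g(t_g))$ has constant sign and is bounded away from zero on $[0,1]^g$. Also, $\int_0^1v_j$ is the $j$th unit vector $e_j$.

Extend the $v_j$ periodically, and put $\mathcal A(t)=\sum_j\int_0^{t_j}v_j$ for $t\in\mathbb R^g$. Modulo $\mathbb Z^g$ this is $\sum_j\omega(d_j)$. We have $\mathcal A(t)-\mathcal A(t')=X(t-t')$, where the $j$th column of $X$ is an average of $v_j$. By multilinearity, $\det X$ is an average of the determinants above. So $X$ and $X^{-1}$ are bounded, and $\mathcal A$ is bi-Lipschitz.

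The image of $\mathcal A$ is closed, and it is open by invariance of domain, so $\mathcal A$ is onto. Since $\mathcal A(t+e_j)=\mathcal A(t)+e_j$, it induces a bi-Lipschitz bijection of the torus. Finally, $G(z,d_j(t))$ vanishes at $t=0,1$ and is smooth in $t\in[0,1]$, uniformly for $z$ near the image of $c$. The remaining assertions follow. ∎

### 3.2. The coefficients

For a principal part $q$ at $c$, and $F$ real-analytic near $c$, write $\langle q,F\rangle=\operatorname{Res}_c(qF')$. The function
$$H_q(z)=\langle q,G(z,\cdot)\rangle$$
is harmonic in $\Omega\setminus\{c\}$ and vanishes on $K$. For real $x$ near $c$,
$$H_q(x)=q(x)+q^\sharp(x),\qquad q^\sharp(x)=\langle q,\Gamma(x,\cdot)\rangle .$$
The function $q^\sharp$ is analytic at $c$, and $q^\sharp(c)=\langle q,\Gamma\rangle$ by symmetry of the Green function.

Let $Y=\Gamma-V_\theta$, and let "pp" denote the principal part at $c$. Define numbers $a_l$, principal parts $q_l$ and vectors $b_l$ by the following identity of formal series in $t$:
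$$\operatorname{pp}\Big[\frac\kappa\zeta\exp\Big(Y-Y(c)+\sum_{l\ge1}t^l(a_l+q_l+q_l^\sharp)\Big)\Big]=\sum_{l\ge0}t^l\,\Pi_l,\qquad b_l=\langle q_l,\omega\rangle. \tag{3.1}$$

The identity holds at order $0$. At order $l\geq1$ the left side is $\kappa$ times
$$\operatorname{pp}\big[\zeta^{-1}e^{Y-Y(c)}q_l\big]+\big(a_l+q_l^\sharp(c)\big)\zeta^{-1},$$
plus terms involving only smaller indices. The coefficients of $\zeta^{-2l-1},\dots,\zeta^{-2}$ determine $q_l$, of order at most $2l$, through a triangular system with unit diagonal. The residue then determines $a_l$.

All these quantities are polynomials in derivatives of $Y$ at $c$, so they are Lipschitz in $\theta$ by Lemma 3. Hence (1.2) has a unique solution for large $n$, by the contraction principle.

For $l=1$, (2.5) gives $q_1=-\lambda^{-1}\zeta^{-2}+\xi\zeta^{-1}$ and
$$a_1+\Big(\xi\Gamma'-\frac{\Gamma''}\lambda\Big)+\xi Y'-\frac{Y''+(Y')^2}{2\lambda}=-\frac{G^{(4)}}{8\lambda^2}-\frac{5(G''')^2}{24\lambda^3}.$$
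This is (1.3).

### 3.3. A function unimodular on $K$

Let $\theta$ solve (1.2). Put $q=\sum_{l=1}^Nn^{-l}q_l$ and $a=\sum_{l=1}^Nn^{-l}a_l$, and let
$$L=2\kappa n^{-1/2}e^{-n\eta-Y(c)+a},\qquad U=nG+G(\cdot,c)-V_\theta+H_q .$$
The number $L$ is the main term in Theorem A.

The conjugate of $G(\cdot,w)$ has period $2\pi\omega_j(w)$ round $K_j\cup\dots\cup K_g$, and period $2\pi$ round all of $K$. So (1.2) says that the conjugate of $U$ has period $2\pi m_\Delta$, with $m_\Delta\in\mathbb Z$, round each component $\Delta$ of $K$. For large $n$ all $m_\Delta$ are positive, and
$$\sum_\Delta m_\Delta=n+1-n_0, \tag{3.2}$$
where $n_0$ is the number of $d_j$ lying in open gaps.

Therefore $U=\log|u|$ for a single-valued function $u$, holomorphic in $\mathbb C\setminus(K\cup\{c\})$ and real on the gaps. Its zeros in this domain are simple and are the $d_j$ that lie there. Also $|u|=1$ on $K$, and $u=O(z^n)$ at infinity. We choose its sign so that, near $c$,
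$$u=\zeta^{-1}\exp(n\varphi+Y+q+q^\sharp). \tag{3.3}$$
Thus
$$\frac L2\,u\hat\mu=n^{-1/2}e^{-n\eta}\,\frac\kappa\zeta\exp\big(Y-Y(c)+a+q+q^\sharp\big)\,h .$$
Expand the exponential in powers of $1/n$ on a fixed small circle about $c$, and compare (3.1) with (2.4). This gives
$$\int s\,d\mu=-\tfrac L2\operatorname{Res}_c(u\hat\mu)+O(Ln^{-N-1}).$$
Since $u\hat\mu=O(z^{-2})$ at infinity, the residue theorem yields
$$\int s\,d\mu=\frac L{2\pi i}\sum_\Delta\oint_{\gamma_\Delta}\frac u2\,\hat\mu\,dz+O(Ln^{-N-1}), \tag{3.4}$$
uniformly in $\mu\in\mathcal M_n$. Here $\gamma_\Delta$ is a small positively oriented contour round $\Delta$.

### 3.4. Equioscillation

We would like to replace $u/2$ in (3.4) by $(u+1/u)/2$, which equioscillates on $K$. This fails when a zero $d_j$ is very close to an endpoint. The next lemma handles that case by moving the zero and compensating with a small change of variable.

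Put $\epsilon=n^{-N-1}$ if $\operatorname{dist}(\theta_n,\Sigma)\ge n^{-1}\log^2n$, and $\epsilon=n^{-2}\log n$ otherwise.

**Lemma 4.** *For each $\Delta$ one can choose $\gamma_\Delta$ among three fixed ellipses, and real functions $S^\pm$ holomorphic on and inside it, such that:*

1. *$S^\pm=u/2+O(\epsilon e^{nG})$ on $\gamma_\Delta$;*
2. *$|S^+|\le1+O(\epsilon)$ on $\Delta$;*
3. *$S^-$ takes values $\pm1+O(\epsilon)$ with alternating signs at $m_\Delta+1$ points of $\Delta$, and the first and last signs are those of $u$ at the ends of $\Delta$.*

*Proof.* **Factoring out the zeros.** Normalize $\Delta=[-1,1]$. Write $z=(w+1/w)/2$ with $|w|>1$, and put
$$\psi=\frac{w-1}{w+1}=\sqrt{\frac{z-1}{z+1}},\qquad 
\mathcal B_\sigma=\frac{1-\sigma_+/\psi}{1+\sigma_+/\psi}\cdot\frac{1-\sigma_-\psi}{1+\sigma_-\psi},\qquad \sigma_\pm\in[0,1).$$
Then $\mathcal B_\sigma$ is a Blaschke product in the exterior of $\Delta$. If $\sigma_\pm>0$, it has a real zero at distance $2\sigma_\pm^2/(1-\sigma_\pm^2)$ from $\pm1$.

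Fix open elliptic discs $O'\Subset O$ with foci $\pm1$, such that $\overline O$ contains no critical point of $G$ and no point of $K\setminus\Delta$. The function $u$ has at most one zero in $O$ on each side of $\Delta$. Choose $\sigma$ so that $\mathcal B_\sigma$ has exactly these zeros, and put $v=u/\mathcal B_\sigma$.

For a pole $d\in O$, the Green functions of $\Omega$ and of $\overline{\mathbb C}\setminus\Delta$ differ by a uniformly bounded amount, by the maximum principle. For $d\notin O$, the function $G(\cdot,d)$ is uniformly bounded on compact subsets of $O$. Hence $\log|v|-nG$ is uniformly bounded on compact subsets of $O$. It is harmonic off $\Delta$ and vanishes on $\Delta$.

Reflect in $|w|=1$, where $v(1/w)=1/v(w)$, and differentiate. In $O'$ we obtain
$$\frac{v'}v=\frac{n\chi(z)}{\sqrt{z^2-1}},\qquad \chi=\sqrt{z^2-1}\,\frac{\Phi'}{\Phi}+O(1/n).$$
For large $n$, the function $\chi$ is holomorphic and bounded away from $0$ and $\infty$ in $O'$, and it is positive on $\Delta$.

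**Moving the zeros.** Let $\delta=Mn^{-1}\log n$, with $M$ to be fixed. Call $\sigma_\pm$ *small* if $0<\sigma_\pm<\delta$. Obtain $\tilde\sigma$ from $\sigma$ by replacing each small component by $0$ when constructing $S^+$, and by $\delta$ when constructing $S^-$. Put $\tilde u=v\mathcal B_{\tilde\sigma}$.

The function $(\tilde u+1/\tilde u)/2$ is invariant under $w\mapsto1/w$. It is therefore meromorphic in $O'$, and it equals $\operatorname{Re}\tilde u$ on $\Delta$. It has at most two poles, both simple. At such a pole $d$ we have $\operatorname{dist}(d,\Delta)\ge\delta^2$ and $G(d)\ge\delta/C_0$, with $C_0$ independent of $M$. Since $|\mathcal B_{\tilde\sigma}'(d)|$ is bounded below, the residue is $O(e^{-nG(d)})=O(n^{-M/C_0})$.

Subtract the principal parts and call the result $\tilde S$. If $M$ is fixed large enough, then
$$\tilde S=\operatorname{Re}\tilde u+O(n^{-N-2})\quad\text{on }\Delta. \tag{3.5}$$

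**Compensation.** With $\tau=\tilde\sigma-\sigma$, define
$$\phi(z)=z+\frac{2\tau_+(z+1)+2\tau_-(z-1)}{n\chi(z)},\qquad S^\pm=\tilde S\circ\phi .$$
Both $\phi(z)-z$ and $\phi'-1$ are $O(\delta/n)$ on compact subsets of $O'$. In particular, $\phi$ is increasing on $\Delta$.

For $S^+$ we have $\tau_\pm\le0$. Thus $\phi(\Delta)\subset\Delta$, and (3.5) gives property 2.

For $S^-$ we have $\tau_\pm\ge0$, and so $\phi(\Delta)\supset\Delta$. In this case $\tilde u$ has the same winding number $m_\Delta$ as $u$, and the same values $\pm1$ at the endpoints. By symmetry, its argument changes by $\pi m_\Delta$ along one side of $\Delta$. So (3.5) gives property 3.

Of three fixed confocal ellipses in $O'$, one stays a fixed distance from the at most two zeros of $\mathcal B_\sigma$. Take it as $\gamma_\Delta$. On it $|u|\asymp e^{nG}$, and Taylor's formula gives
$$\log\frac{v\circ\phi}{v}=\frac{2\tau_+}\psi+2\tau_-\psi+O\Big(\frac{\delta^2}n\Big),$$
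$$\log\frac{\mathcal B_{\tilde\sigma}\circ\phi}{\mathcal B_\sigma}=-\frac{2\tau_+}\psi-2\tau_-\psi+O\Big(\frac\delta n+\delta^3\Big).$$
Hence $\tilde u\circ\phi=u\,(1+O(n^{-2}\log n))$ on $\gamma_\Delta$.

If $\operatorname{dist}(\theta_n,\Sigma)\ge n^{-1}\log^2n$, then Lemma 3 and $\theta-\theta_n=O(1/n)$ show that no component is small for large $n$. In that case $\tilde u\circ\phi=u$ exactly. In both cases, $1/\tilde u$ and the subtracted principal parts are $O(1)=O(\epsilon e^{nG})$ near $\gamma_\Delta$. This proves property 1. ∎

### 3.5. Conclusion

Regard $S^\pm$ as functions on all of $K$. By (3.4), property 1, Lemma 1 and Cauchy's formula,
$$\int s\,d\mu=L\int S^\pm d\mu+O\big(L(\epsilon+n^{-N-1})\big)$$
uniformly on $\mathcal M_n$. By (2.1), for both signs,
$$E_n(s)/L=E_n(S^\pm)+O(\epsilon+n^{-N-1}).$$
Property 2 gives $E_n(S^+)\le1+O(\epsilon)$.

For the lower bound, list the points of property 3 in increasing order and count sign changes. By (3.2), there are $n+1-n_0$ within the components. By (3.3), there is one across the gap of $c$. There is also one across each bounded gap containing a $d_j$, and there are at least $n_0-1$ such gaps. The total is at least $n+1$.

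So $S^-$ alternates at $n+2$ points with modulus $1+O(\epsilon)$. De la Vallée Poussin's theorem gives $E_n(S^-)\ge1-O(\epsilon)$. Therefore $E_n(s)=L(1+O(\epsilon+n^{-N-1}))$, which proves Theorem A. ∎

## 4. Proof of Theorem B

Sums over $j$ in this section run over dominant indices. Put $r=\sum_jr_j$. The poles of $r$ have order at most two, and $\varphi_j=\eta+O(\zeta^2)$. Hence, for $\mu\in\mathcal M_n$,
$$\int r\,d\mu=-\sum_j\operatorname{Res}_{c_j}(r_j\hat\mu)=-e^{-n\eta}\sum_j\operatorname{Res}_{c_j}(r_jh_j). \tag{4.1}$$
By Lemmas 1 and 2, the sequence $e^{n\eta}E_n(r)$ is bounded, and
$$n^{k+1/2}e^{n\eta}E_n(f)=e^{n\eta}E_n(r)+O(1/n). \tag{4.2}$$

Take any subsequence along which $n\beta\to\alpha$ and $e^{n\eta}E_n(r)\to\mathcal E$. We show that $\mathcal E=2\Lambda(\alpha)$, passing to further subsequences freely.

**Step 1: $2\Lambda(\alpha)\le\mathcal E$.** Let $p_n$ be the best approximant of $r$, and put $H=2\sum_jG(\cdot,c_j)$. The function $F_n=e^{n\eta}(r-p_n)\Phi^{-n}$ is admissible for $n\beta$. By (2.3),
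$$|F_n|\le\tfrac12e^{n\eta}E_n(r)\,\big(e^{H}+e^{-2nG-H}\big).$$
A normal limit $F$ is admissible for $\alpha$ and satisfies $|F|\le\frac12\mathcal Ee^H$. So $\|F\|\le\mathcal E/2$.

Also, every admissible $F$ satisfies $|F|\le\|F\|e^H$, by the maximum principle. Cauchy's estimate at a point $c_j$ with $r_j\ne0$ then shows that $\Lambda$ has a positive lower bound.

**Step 2: a limiting dual function.** Let $\mu_n\in\mathcal M_n$ be extremal for $r$. By Lemma 1 we may assume that $\Phi^n\hat\mu_n\to h\in\mathcal F(-\alpha)$. The function $h$ has no poles and is $O(z^{-2})$ at infinity. By (4.1),
$$\mathcal E=\Big|\sum_j\operatorname{Res}_{c_j}(Fh)\Big|\qquad\text{for every admissible }F\in\mathcal F(\alpha). \tag{4.3}$$

We claim that
$$\int_K|h(x+i0)|\,dx\le2\pi. \tag{4.4}$$
By a diagonal argument, assume that $|\mu_n|\to\nu$ weakly and that, for every $l\ge0$,
$$2T_{n-l}\Phi^{-(n-l)}\to B_l,\qquad T_{n-l}\,\mu_n\to\sigma_l .$$
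Here $B_l$ is as in (F1), $\nu(K)\le1$, and $\sigma_l$ is a real measure with $|\sigma_l|\le\nu$. Put $u_l=B_l\Phi^{-l}$. Passing to the limit in (2.2) gives
$$u_lh=2\hat\sigma_l. \tag{4.5}$$
Let $\nu'$ be the density of the absolutely continuous part of $\nu$. Taking boundary values from $\mathbb C_+$ in (4.5), we obtain
$$|\operatorname{Im}(u_lh)|\le2\pi\nu'\quad\text{a.e. on }K,\text{ for every }l. \tag{4.6}$$

In $\mathbb C_+$ we have $|u_l|\le e^{-lG}$. So for each integer $p\ge1$, the functions $u_l^p$ tend to zero weak-$*$ in $L^\infty(\mathbb R)$ as $l\to\infty$. On $K$ we have $|u_l|=1$ a.e., so $u_l^{-p}=\overline{u_l^{\,p}}$ also tends weak-$*$ to zero there.

Let $X\subset K$ be a measurable set on which $h$ and $\nu'$ are bounded. The binomial theorem gives
$$\int_X\big(\operatorname{Im}(u_lh)\big)^{2p}dx\ \longrightarrow\ 4^{-p}\binom{2p}p\int_X|h|^{2p}dx .$$
With (4.6), this shows that $4^{-p}\binom{2p}p|h|^{2p}\le(2\pi\nu')^{2p}$ a.e. on $K$. Take roots and let $p\to\infty$. We get $|h|\le2\pi\nu'$ a.e., which proves (4.4).

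**Step 3: $\mathcal E\le2\Lambda(\alpha)$.** Let $F$ be admissible with $\|F\|<\infty$. The product $Fh$ is real on all gaps, so it extends to a single-valued meromorphic function in $\Omega$. Let $Q$ be the sum of its principal parts, and put $\Psi=Fh-Q$.

On the universal cover, $F$ and $Q$ are bounded functions divided by Blaschke products. By (4.5) and (F2), $h=2\hat\sigma_0/B_0$ is a Smirnov function divided by a Blaschke product. Thus $\Psi$ is a Smirnov function divided by a Blaschke product. Since $\Psi$ is holomorphic, it is itself of Smirnov class.

The function $\Psi$ vanishes at infinity and is integrable on the boundary by (4.4). Since $Q$ is real on $K$, DCT gives
$$\Psi(z)=\frac1\pi\int_K\frac{\operatorname{Im}(Fh)(x+i0)}{x-z}\,dx .$$
Compare the coefficients of $1/z$ at infinity, and use (4.3) and (4.4):
$$\mathcal E=\frac1\pi\Big|\int_K\operatorname{Im}(Fh)\,dx\Big|\le2\|F\|.$$
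Hence $\mathcal E=2\Lambda(\alpha)$.

**Step 4: continuity.** We have shown that $e^{n\eta}E_n(r)\to2\Lambda(\alpha)$ along every subsequence on which $n\beta\to\alpha$. Every point of the compact metrizable group $\mathbb T_K$ is such a limit.

Let $\alpha^{(p)}\to\alpha$ in $\mathbb T_K$. Choose $n_p\to\infty$ so that $n_p\beta$ is within $1/p$ of $\alpha^{(p)}$ and $e^{n_p\eta}E_{n_p}(r)$ is within $1/p$ of $2\Lambda(\alpha^{(p)})$. Then $n_p\beta\to\alpha$, so $\Lambda(\alpha^{(p)})\to\Lambda(\alpha)$.

Thus $\Lambda$ is continuous on $\mathbb T_K$. By compactness, $e^{n\eta}E_n(r)-2\Lambda(n\beta)\to0$. With (4.2), this proves Theorem B. ∎

## 5. Proof of Theorem C

Lemma 1 is not available here, so we let the saddle point depend on $n$.

Call $\mu\in\mathcal M_n$ *elementary* if
$$\hat\mu(z)=\mathrm{const}\Big/\prod_{p=1}^{n+2}(z-x_p),\qquad x_p\in K.$$
By the alternation theorem, the maximum in (2.1) is attained at an elementary measure. For such measures $|\hat\mu|$ is log-convex on $I$. Hence
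$$e_n(t):=E_n\Big(\frac1{x-t}\Big)=\max_{\mu\in\mathcal M_n}|\hat\mu(t)|$$
is convex on $I$.

Taking the Fekete polynomials of $K$ in (2.2) gives
$$|\hat\mu|\le e^{-nG+o(n)} \tag{5.1}$$
uniformly on $\mathcal M_n$ and in a disc about $c$. Now apply (2.3) to the error of best approximation of $1/(x-t)$, and let $z\to t$. This gives
$$e_n(t)\ge2e^{-nG(t)-\Gamma(t,t)}. \tag{5.2}$$
So $n^{-1}\log e_n\to-G$ uniformly near $c$. By convexity, for large $n$ the minimum $e_n^*$ of $e_n$ on $I$ is attained at a point $t_n$, and $t_n\to c$.

**A Gaussian limit.** For $\mu\in\mathcal M_n$, Cauchy's formula gives
$$\int s\,d\mu=-\frac1{\pi\sqrt n}\int_{\mathbb R}\hat\mu\big(t_n+iy/\sqrt n\big)\,dy. \tag{5.3}$$
If $\mu$ is elementary and $D=\operatorname{diam}K$, then
$$\left|\frac{\hat\mu(t_n+iy/\sqrt n)}{\hat\mu(t_n)}\right|\le\Big(1+\frac{y^2}{nD^2}\Big)^{-(n+2)/2}\le\Big(1+\frac{y^2}{2D^2}\Big)^{-1}. \tag{5.4}$$

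Suppose that the measures $\mu_n$ are elementary and that $|\hat\mu_n(t_n)|\ge e^{-n\eta-o(n)}$. The harmonic functions $-n^{-1}\log|\hat\mu_n|-G$ are at least $-o(1)$ in a disc about $c$, by (5.1). They are at most $o(1)$ at $t_n$. By Harnack's inequality they tend to zero near $c$, together with their derivatives. Taylor's formula then gives, for each fixed $y$,
$$\frac{\hat\mu_n(t_n+iy/\sqrt n)}{\hat\mu_n(t_n)}=\exp\Big(\frac{i\tau_ny}{\sqrt n}-\frac{\lambda y^2}2+o(1)\Big),\qquad \tau_n=\frac{\hat\mu_n'(t_n)}{\hat\mu_n(t_n)}\in\mathbb R. \tag{5.5}$$

**Lower bound.** Choose $\mu_n$ elementary with $|\hat\mu_n(t_n)|=e_n^*$. By (5.2), formula (5.5) applies. We show that $\tau_n=O(1)$.

Let $p_n$ be the best approximant of $1/(x-t_n)$, and put $P_n=1-(x-t_n)p_n$. Then $P_n(t_n)=1$, and $|P_n(x)|\le e_n^*|x-t_n|$ on $K$. By (2.2), for all $\mu\in\mathcal M_n$ and all $z$ in a fixed disc about $c$,
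$$|P_n(z)\hat\mu(z)|\le e_n^*\max_{x\in K}\frac{|x-t_n|}{|x-z|}\le e_n^*\,(1+C|z-t_n|). \tag{5.6}$$
Take $z=t$ real, maximize over $\mu$, and use $e_n(t)\ge e_n^*$. We get $|P_n(t)|\le1+C|t-t_n|$, and hence $|P_n'(t_n)|\le C$. Cauchy's estimate in (5.6) gives $(P_n\hat\mu_n)'(t_n)=O(e_n^*)$. Together these show that $\tau_n=O(1)$.

Since $\frac1\pi\int_{\mathbb R} e^{-\lambda y^2/2}dy=\kappa$, formulas (5.3)–(5.5) and dominated convergence give
$$E_n(s)\ge(\kappa+o(1))\,n^{-1/2}e_n^* .$$

**Upper bound.** Now choose $\mu_n$ elementary and extremal for $s$. By (5.3), (5.4) and the lower bound just proved, $|\hat\mu_n(t_n)|\ge e^{-n\eta-o(n)}$. So (5.5) applies again. Taking absolute values in (5.3), we obtain
$$E_n(s)\le(\kappa+o(1))\,n^{-1/2}|\hat\mu_n(t_n)|\le(\kappa+o(1))\,n^{-1/2}e_n^* .$$
This proves the asymptotic formula. With (5.2) and $t_n\to c$, it also gives $\liminf\sqrt n\,e^{n\eta}E_n(s)\ge C_*$.

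**The PW criterion.** If $K$ is PW, then $\sqrt n\,e^{n\eta}E_n(s)$ is bounded by Lemma 2.

For the converse we follow the argument of [CSYZ, Theorem 1.4]. Boundedness gives $e_n^*=O(e^{-n\eta})$. By (2.3), the functions $e^{n\eta}P_n\Phi^{-n-1}$ are then uniformly bounded in $\Omega$. Their modulus at $t_n$ is at least $e^{-\eta}$. By rational independence, their characters approach any prescribed character along a suitable subsequence. A normal limit is a nonzero bounded function with that character. By (F3), $K$ is PW. ∎
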